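\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cl}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Ques}{Question}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IK}{\mathbb K}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\K}{\mathrm K}
\newcommand{\ve}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}

\title[Prescribing the groups which act amenably]
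{Prescribing the groups which act amenably on a simple nuclear \Cs-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a unital simple separable nuclear \Cs-algebra without traces on which no non-amenable group acts amenably.
More generally, for every countable group $\Gamma$ we construct a simple separable nuclear \Cs-algebra, with a finite and an infinite projection, on which a countable group acts amenably if and only if it maps to $\Gamma$ with amenable kernel.
The obstruction is a family of characters of the central sequence algebra which every automorphism permutes.
We also show that if a non-amenable group acts amenably on a simple separable \Cs-algebra, and trivially on its Cuntz semigroup, then the algebra is purely infinite.
\end{abstract}
\maketitle

\section{Introduction}
Only amenable groups act amenably on factors.
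Suzuki \cite{Suzeq} discovered that simple \Cs-algebras behave differently, and amenable actions have since become the setting of the Gabe--Szab\'o classification theorem \cite{GS}.
The basic problem, put forward in \cite{Suz}, is to match the groups with the algebras.
\begin{Ques}
Given a simple \Cs-algebra $A$, which non-amenable groups act amenably on $A$?
\end{Ques}
We answer this question completely for a family of nuclear \Cs-algebras containing both a finite and an infinite projection.
Within this family, the answer can be prescribed by an arbitrary countable group.

\subsection*{Motivations}
Most work on the question has produced actions.
Free groups act amenably on every Kirchberg algebra (\cite{OS}, Section 6) and on some unital simple AF-algebras \cite{SuzAF}.
Every countable group acts amenably on some stably finite simple \Cs-algebra \cite{Suzf}.
It also acts amenably on some simple nuclear \Cs-algebra with a finite and an infinite projection \cite{Suz}, obtained by adapting R{\o}rdam's example \cite{Ror} to the group.

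For simple separable nuclear \Cs-algebras we know of only two earlier obstructions to existence.
A group acting amenably on a unital algebra is exact (\cite{OS}, Corollary 3.6).
Also, the traces may leave no room for an amenable action of a non-amenable group, as happens when the trace is unique.
Neither obstruction applies to a stable algebra with an infinite projection.
This left open whether free groups, or even all countable groups, act amenably on all such algebras, and whether adapting the algebra to the group in \cite{Suz} is necessary.

\subsection*{Main results}
All locally compact groups in this paper are second countable.

\begin{Thm}\label{Thm:1}
There is a unital simple separable nuclear \Cs-algebra $B$ satisfying the universal coefficient theorem with the following properties.
\begin{enumerate}[\upshape(i)]
\item $B$ has a finite and an infinite nonzero projection. In particular it has no trace.
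\item No non-amenable locally compact group acts amenably on $B$, or on any \Cs-algebra stably isomorphic to $B$.
\end{enumerate}
\end{Thm}

By Th\'eor\`eme 4.5 of \cite{AD}, a reduced crossed product of $B$ by a countable group is therefore nuclear exactly when the group is amenable, whatever the action.
In contrast, free groups act amenably on $B\otimes\cO_\infty$, which has the same Elliott invariant.
Theorem \ref{Thm:1} comes from the case of the trivial group in the next result.

\begin{Thm}\label{Thm:2}
For every countable group $\Gamma$ there are a stable \Cs-algebra $A_\Gamma$ and a continuous homomorphism $\theta\colon\Aut(A_\Gamma)\to\Gamma$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $A_\Gamma$ is simple, separable and nuclear, satisfies the universal coefficient theorem, and has a finite and an infinite nonzero projection.
\item There is an amenable pointwise outer action $\gamma\colon\Gamma\acts A_\Gamma$ with $\theta\circ\gamma=\mathrm{id}_\Gamma$.
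\item For every amenable action $\alpha\colon G\acts A_\Gamma$ of a locally compact group, the kernel of $\theta\circ\alpha$ is amenable.
\end{enumerate}
Consequently, a locally compact group acts amenably on $A_\Gamma$ if and only if it has a continuous homomorphism into $\Gamma$ with amenable kernel.
\end{Thm}

Thus a countable group with trivial amenable radical acts amenably on $A_\Gamma$ precisely when it embeds in $\Gamma$.
The countable groups acting amenably on $A_{\IF_2}$ are the amenable-by-free groups.
If $\Gamma$ is a non-amenable torsion group, then $\Gamma$ acts amenably on $A_\Gamma$ while $\IF_2$ does not.

Part of this rigidity is shared by all simple separable \Cs-algebras which are not purely infinite.

\begin{Thm}\label{Thm:3}
Let a countable group act amenably on a simple separable \Cs-algebra $A$ which is not purely infinite.
Then the induced action on the Cuntz semigroup of $A$ has amenable kernel.
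Hence a simple separable nuclear \Cs-algebra is a Kirchberg algebra if and only if some non-amenable countable group acts on it amenably by approximately inner automorphisms.
\end{Thm}

To prove Theorem \ref{Thm:2} we find characters $(\varphi_g)_{g\in\Gamma}$ on the algebra of central sequences of $A_\Gamma$ such that
\[\varphi_{\theta(\alpha)g}\circ\alpha=\varphi_g\qquad\text{for all }\alpha\in\Aut(A_\Gamma),\ g\in\Gamma.\]
The mere existence of characters is a known phenomenon.
Robert--R{\o}rdam \cite{RR} found them on ultraproducts of simple \Cs-algebras, and Kirchberg--R{\o}rdam \cite{KR2} on the central sequence algebra of R{\o}rdam's example; see also \cite{Chr}.
According to the recent preprint \cite{OAI}, which we do not use, they exist for every unital separable \Cs-algebra that is not Jiang--Su stable.
The new point is to control their behaviour under \emph{all} automorphisms.
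The closest earlier rigidity result that we know is due to Hirshberg--Phillips \cite{HP}, who constructed a simple AH-algebra with an automorphism of the Elliott invariant that does not lift.
Theorem \ref{Thm:3} is analogous to Hirshberg's results \cite{Hir} on approximately inner actions with Rokhlin-type properties.

Our algebra is a Toeplitz--Pimsner version of the constructions in \cite{Ror} and \cite{Suz}, which rest on Villadsen's Euler class method \cite{Vil1}.
The characters are limits of vacuum states.
To keep track of these states, we attach many small solenoids to the spectrum of the coefficient algebra.
Their $\K_1$-classes are tied together by divisibility conditions, as in the classical construction of rigid torsion-free abelian groups (\cite{Fuc}, Section 88).
An automorphism therefore cannot displace these classes, except by an element of $\Gamma$.
A Chern class identity then tells us which hereditary subalgebras contain a unitary in such a class, and this determines the values of the characters.
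Characteristic classes were used to obstruct unitary representatives of $\K_1$-classes in \cite{Vil2}.

\section{Preliminaries}
\subsection*{Notations}
We put $\IN=\{0,1,\dots\}$ and write $e$ for the unit of $\Gamma$.
Cohomology is \v Cech cohomology, with rational coefficients unless others are displayed, and Chern classes are rational.
For a locally compact space $Z$ we put $\K^\ast(Z)=\K_\ast(C_0(Z))$.
For a prime $\ell$, an element of an abelian group is \emph{$\ell$-divisible} if it is divisible by every power of $\ell$.

For a separable \Cs-algebra $A$, let $\cC(A)$ be the \Cs-algebra of bounded sequences $c=(c_m)_{m\in\IN}$ in $A$ with $\|[c_m,a]\|\to0$ for all $a\in A$.
Automorphisms of $A$ act on it termwise.
The symbols $\precsim$ and $\sim$ denote Cuntz subequivalence and equivalence.
For $a\in A_+$ we set
\[\K_1(A;a):=\{[w]\in\K_1(A): w\text{ is a unitary in }1+\overline{aAa}\}.\]
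Matrices over $\overline{aAa}$ are not allowed in this definition.

\subsection*{Facts}
Let $\alpha\colon G\acts A$ be an amenable action on a separable \Cs-algebra.
By Theorem 3.2 and Remark 2.14 of \cite{OS}, there is a sequence $(\xi_m)$ in the unit ball of $L^2(G,A)$ such that $\langle\xi_m,\xi_m\rangle\to1$ strictly and
\[\|a\xi_m-\xi_ma\|\to0,\qquad\|\tilde\alpha_s(\xi_m)-\xi_m\|\to0\qquad(a\in A,\ s\in G).\]
Here $\tilde\alpha_s(\xi)(g)=\alpha_s(\xi(s^{-1}g))$.
Thus $\Psi(f)_m:=\langle\xi_m,f\xi_m\rangle$ defines a positive contraction $\Psi\colon L^\infty(G)\to\cC(A)$ with
\begin{equation}\label{eq:Psi}
\Psi(1)_m\to1\text{ strictly},\qquad\|\alpha_s(\Psi(f)_m)-\Psi(s\cdot f)_m\|\to0.
\end{equation}
Amenability of actions passes to closed subgroups, and is preserved by composition with a quotient map of groups having amenable kernel (\cite{OS}, Corollary 3.4 and Proposition 3.7).

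Let $E$ be a countably generated full \Cs-correspondence, with injective non-degenerate left action, over a separable commutative \Cs-algebra $C$.
Its Toeplitz--Pimsner algebra $\cT$ is nuclear (\cite{BO}, Theorem 4.6.25), and the inclusion $C\subset\cT$ is a KK-equivalence (\cite{Pim}, Theorem 4.4).
If $E$ is equivariant for an amenable action on $C$, then the induced action on $\cT$ is amenable (\cite{OS}, Theorem 6.1).

We use the following standard properties of Cuntz comparison; see Section 2 of \cite{KR1}.
Here $a,b\geq0$ and $\ve,\eta>0$.
\begin{enumerate}[\upshape(C1)]
\item If $a\leq b+\eta$, then $(a-\ve-\eta)_+\precsim(b-\ve)_+$. This also holds for $\eta=0$.
\item $(x^\ast x-\ve)_+\sim(xx^\ast-\ve)_+$.
\item If $a\precsim b$, then $(a-\ve)_+=x^\ast x$ for some $x$ with $xx^\ast\in\overline{bAb}$.
\end{enumerate}

\begin{Lem}\label{Lem:carry}
If $a\precsim b$ in $A$, then $\K_1(A;a)\subset\K_1(A;b)$.
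\end{Lem}
\begin{proof}
By approximation, a class in $\K_1(A;a)$ lies in $\K_1(A;(a-\ve)_+)$ for some $\ve>0$.
Take $x$ as in (C3).
Its polar decomposition gives an isomorphism between the hereditary subalgebras generated by $x^\ast x$ and $xx^\ast$, and this isomorphism does not change classes in $\K_1(A)$.
\end{proof}

A vector bundle with a nowhere vanishing section has zero top Chern class.
The next lemma draws the same conclusion from an automorphism of the bundle.

\begin{Lem}\label{Lem:Chern}
Let $D$ and $T$ be compact metrizable spaces and let $V$ be a complex vector bundle of rank $r$ on $D$.
Let $v$ be an automorphism of its pullback to $D\times T$, with class $[v]\in\K^1(D\times T)$.
Assume that the component of $\ch[v]$ in $H^\ast(D)\otimes H^1(T)$ is $1\otimes\beta$ with $\beta\neq0$.
Then $c_r(V)=0$.
\end{Lem}
\begin{proof}
The mapping torus of $v$ is a bundle $V'$ of rank $r$ on $D\times T\times\IT$.
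The class $y=[V']-[V]$ satisfies $\ch(y)=\ch[v]\cdot\omega$ for a generator $\omega$ of $H^1(\IT)$.
As $\omega^2=0$, Newton's identities give $c_j(y)=(-1)^{j-1}(j-1)!\ch_j(y)$ for $j\geq1$.
Hence
\[0=c_{r+1}(V')=\sum_{j=1}^{r+1}(-1)^{j-1}(j-1)!\,c_{r+1-j}(V)\ch_j(y).\]
The component of the right side in $H^\ast(D)\otimes H^1(T)\otimes H^1(\IT)$ is $c_r(V)\otimes\beta\otimes\omega$.
\end{proof}

\section{Ingredients of the construction}\label{section:ing}
Fix a countable group $\Gamma$.
We first build a proper $\Gamma$-space $Z$, and then a \Cs-correspondence over $C_0(Z)$.

\subsection*{The space}
\begin{description}
\item[Words]
Let $\cW$ be the set of finite words $\mu=\mu_1\cdots\mu_n$ in the letters $1,2,3,\dots$, including the empty word $\emptyset$.
Let $\cW_k$ be the set of non-empty words with $\mu_1\geq k$.
For $j\geq1$, let $S_j$ be the set of non-empty words of length less than $j$ whose letters are all less than $j$.
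Let $n_j$ be the number of words of length at most $j^2$ in the letters $1,\dots,j$.

\item[A compact space $X$]
Put
\[X:=\prod_{\nu\neq\emptyset}\IC\mathrm P^{d(\nu)},\qquad d(\nu):=\nu_1n_{\nu_1}.\]
Let $h_\nu\in H^2(X)$ be the hyperplane class of the $\nu$th factor.
For a letter $j$, let $L_j$ be the hyperplane bundle of the $j$th factor, pulled back to $X$.
Fix a point $o\in X$.
For a finite set $S$ of non-empty words, put
\[X[S]:=\{x\in X:x_\nu=o_\nu\text{ for all }\nu\in S\}.\]
We have $\K^1(X)=0$, and $\K^0(X)$ is free abelian and generated by line bundles.
Every line bundle on $X$ comes from a finite subproduct, so it is trivial on $X[S]$ when $S$ is large.

\item[Closed sets $D_n\subset X$]
Choose non-empty sets $D_n$, $n\in\IN$, each the preimage of a finite polyhedron in a finite subproduct, with the following property.
If $S$ is finite and $O\subset X$ is an open neighbourhood of a non-empty closed set $D\subset X[S]$, then
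\begin{equation}\label{eq:Dn}
D\subset D_n\subset O\cap X[S]\quad\text{for infinitely many }n.
\end{equation}
For this, triangulate all finite subproducts of all $X[S]$, and list the non-empty subcomplexes of the iterated barycentric subdivisions, each infinitely often.
By the K\"unneth formula, $\K^0(D_n)$ is free abelian modulo torsion.

\item[A $\Gamma$-space $Y$]
Take a sequence $(s_n)_{n<0}$ exhausting $\Gamma$.
Start with the lines $\{g\}\times(-\infty,\infty]$, $g\in\Gamma$, each including its endpoint $\infty$.
For $g\in\Gamma$ and $n<0$, attach an interval from $(g,n)$ to $(gs_n,n+1)$, called a \emph{cross edge}.
Denote the resulting connected space by $Y_1$.
It is homeomorphic to a locally finite graph.
By an \emph{edge} we mean a closed cross edge or an interval $\{g\}\times[n,n+1]$ with $n\in\IZ$.
Put $R_g:=\{g\}\times[0,\infty]$.
Finally, let $Y_0:=\Gamma$ and $Y:=Y_0\sqcup Y_1$.
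Left multiplication gives a free proper action on $Y$.
Distinct edges in one orbit are disjoint.

\item[Markers and links]
The set $I$ of \emph{markers} consists of all edges and all symbols $\langle g,n\rangle$ with $g\in\Gamma$ and $n\in\IN$.
The latter are called \emph{local markers}.
Each marker $i$ has a compact support $C_i\subset Y\times X$:
\[C_i:=i\times X\ \text{ for an edge }i,\qquad C_{\langle g,n\rangle}:=\{(g,n+\tfrac12)\}\times D_n.\]
For $b\in Y\times X$, the set $F(b):=\{i:b\in C_i\}$ is finite.
It is empty when $b$ lies over $Y_0$ or over an endpoint $(g,\infty)$.

A \emph{link} is either a pair of distinct edges with a common vertex, or a pair formed by $\langle g,n\rangle$ and the edge $\{g\}\times[n,n+1]$.
The group $\Gamma$ acts freely on $I$, and linked markers lie in different orbits.
Hence distinct links in one orbit have no marker in common.
Assign pairwise distinct primes to all orbits of markers and of links.
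Write $\ell_i$ for the prime of a marker $i$ and $\ell_{ij}$ for that of a link $\{i,j\}$.

\item[An abelian group $\Lambda$]
Let $(\delta_i)_{i\in I}$ be the standard basis of $\bigoplus_I\IQ$.
Let $\Lambda$ be the subgroup generated by the elements
\[\ell_i^{-r}\delta_i,\qquad\ell_{ij}^{-r}(\delta_i+\delta_j)\qquad(i\text{ a marker},\ \{i,j\}\text{ a link},\ r\in\IN).\]
For a finite set $F\subset I$, let $\Lambda_F$ be the projection of $\Lambda$ to $\IQ^F$.
Its Pontryagin dual $\widehat\Lambda_F$ is a closed subgroup of $\widehat\Lambda$.
We abbreviate $\Lambda_{\{i\}}$ to $\Lambda_i$.

\item[The space $Z$]
Define
\[Z:=\{(b,\chi)\in(Y\times X)\times\widehat\Lambda:\chi\in\widehat\Lambda_{F(b)}\}.\]
The condition says that $\chi(\lambda)=1$ whenever $\lambda\in\Lambda$ and $b\notin\bigcup_{i\in\operatorname{supp}\lambda}C_i$.
So $Z$ is closed, and $(b,\chi)\mapsto\chi(\lambda)$ is a unitary in $1+C_c(Z)$ which is multiplicative in $\lambda$.
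Let $u_i$ be the unitary given by $\delta_i$, and put $\tau_i:=[u_i]\in\K^1(Z)$.
For every marker $i$ and every link $\{i,j\}$,
\begin{equation}\label{eq:div}
\tau_i\text{ is }\ell_i\text{-divisible},\qquad\tau_i+\tau_j\text{ is }\ell_{ij}\text{-divisible}.
\end{equation}
The actions of $\Gamma$ on $Y$ and $\widehat\Lambda$, with the trivial action on $X$, give a proper action on $Z$.
For $R\subset Y$, let $Z_R$ be the part of $Z$ over $R$.
For $g\in Y_0$ the fibre $Z_g$ is a compact open copy of $X$; let $p_g$ be its characteristic function.
The fibre over $(g,\infty)$ is also a copy of $X$, with points
\[\zeta_{g,x}:=((g,\infty),x,1).\]
We use the same symbol for a bundle on $X$ and its pullback to $Z$.
\end{description}

\subsection*{The algebra}
\begin{description}
\item[Maps $r_j\colon X\to X$]
For each $j\geq1$ choose a point $(y_j,x^{(j)},\chi_j)\in Z$, and put
\[r_j(x)_\nu:=\begin{cases}x^{(j)}_\nu&\text{if }\nu\in S_j,\\ x_{\nu j}&\text{if }\nu\notin S_j.\end{cases}\]
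We require that the chosen sequence visits each non-empty open subset of $Z$ infinitely often, and that $(y_j,r_j(x),\chi_j)\in Z$ for all $j$ and $x$.
This can be arranged.
Indeed, each $C_i$ depends on finitely many coordinates of $X$, so any given point of $Z$ meets the second requirement for all large $j$, and points with $\chi=1$ meet it for every $j$.

\item[Maps $\rho_j\colon U_j\to Z$]
For $j\geq3$, put $U_j:=Z_{Y_0}$ and
\[\rho_j(g,x,1):=g\cdot(y_j,r_j(x),\chi_j).\]
These maps are proper.
Since the diameter of $r_j(X)$ tends to zero, for every $g\in Y_0$ and every non-empty open $O\subset Z$ we have
\begin{equation}\label{eq:dense}
\rho_j(Z_g)\subset O\quad\text{for infinitely many }j.
\end{equation}
Let $U_1$ be the part of $Z$ over $Y_1$ minus the midpoints of the cross edges.
Let $U_2$ be the part over the open cross edges.
For $j=1,2$, put
\[\rho_j(y,x,\chi):=(g,r_j(x),1)\in Z_g.\]
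Here $g$ labels the unique line in the component of $y$ if $j=1$, and the line on which the cross edge containing $y$ starts if $j=2$.
The sets $U_j$ are open and cover $Z$, and all $\rho_j$ are continuous and equivariant.

\item[The \Cs-algebras $\cT$ and $A$]
Let $E_j$ be the Hilbert $C_0(Z)$-module of sections of $L_j$ on $U_j$ vanishing at infinity.
Let $f\in C_0(Z)$ act on the left as multiplication by $f\circ\rho_j$.
The Fock module of $E:=\bigoplus_jE_j$ is
\[\cF=\bigoplus_{\mu\in\cW}E_\mu,\qquad E_\emptyset=C_0(Z),\quad E_\mu=E_{\mu_1}\otimes\cdots\otimes E_{\mu_n}.\]
The module $E_\mu$ consists of sections, on the domain of $\rho_\mu:=\rho_{\mu_1}\circ\cdots\circ\rho_{\mu_n}$, of the line bundle
\[L_\mu:=\bigotimes_{l=1}^n(r_{\mu_{l+1}}\circ\cdots\circ r_{\mu_n})^\ast L_{\mu_l}.\]
The Toeplitz--Pimsner algebra $\cT$ is the closed span of the operators $T_\xi T_\eta^\ast$ on $\cF$, where $\xi\in E_\mu$, $\eta\in E_\nu$, and $T_\xi$ is the creation operator.
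Put
\[A=A_\Gamma:=\cT\otimes\IK,\]
and identify $\cT$ with the corner $\cT\otimes e_{11}$.
We identify $\K_1(A)$ with $\K^1(Z)$ by Pimsner's theorem.
The correspondence $E$ is equivariant and the action on $Z$ is proper, so the induced action $\gamma\colon\Gamma\acts A$ is amenable.

\item[Vacuum states]
For $\zeta\in Z$, let $\pi_\zeta$ be the representation of $\cT$ on the fibre $\cF_\zeta$, and let $\Omega$ be the canonical unit vector in the fibre of $E_\emptyset$.
This vector is cyclic, and its orthogonal complement is spanned by the ranges of the $\pi_\zeta(T_\xi)$ with $\xi\in E$.
Hence $\pi_\zeta$ is irreducible.
We extend $\pi_\zeta$ to $A$ on $\cF_\zeta\otimes\ell^2$, regarding $\cF_\zeta$ as the first summand.
For $a\in A$, define $\hat a\in C_0(Z)$ by
\[\hat a(\zeta):=\langle\Omega,\pi_\zeta(a)\Omega\rangle.\]

\item[Projections]
For $\Phi\subset\cW$, let $\Pi_\Phi$ be the projection of $\cF$ onto $\bigoplus_{\mu\in\Phi}E_\mu$.
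Let $Q_j$ be the projection onto $\bigoplus_{\mu_1=j}E_\mu$.
For $j\geq3$ and $f\in C_0(Z)$, properness of $\rho_j$ shows that $f$ acts compactly on $E_j$, so $fQ_j\in\cT$.
Thus, for $J\geq3$,
\[P_J:=1_{Z_{Y_1}}(1-Q_3-\cdots-Q_J)\]
is a multiplier projection of $\cT$ commuting with $C_0(Z)$.
Since $\rho_1$ and $\rho_2$ take values in $Z_{Y_0}$, we have $P_JQ_j=0$ for all $j\leq J$.
Let $\cT_J$ be generated by $C_0(Z)$ and the $T_\xi$ with $\xi\in E_j$, $j\leq J$.
For $a\in\cT_J$ we get $P_JaP_J=\hat aP_J$.
Therefore
\begin{equation}\label{eq:excise}
\lim_{J\to\infty}\|P_JaP_J-\hat aP_J\|=0\qquad(a\in A).
\end{equation}
For $j\geq3$ and $g\in Y_0$, choose sections $\xi_1,\dots,\xi_r\in E_j$ supported on $Z_g$ with $\sum_l\langle\xi_l,\xi_l\rangle=p_g$.
The row $V_{j,g}:=(T_{\xi_1},\dots,T_{\xi_r})$ is a partial isometry.
Put $q_j:=V_{j,e}V_{j,e}^\ast\in\cT$.
Then $0\neq q_j\leq Q_j$.
\end{description}

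\begin{Rem}\label{Rem:Fock}
Whether $\rho_j$ is defined at a point, and the $Y$-coordinate of its value, depend only on the $Y$-coordinate of the point.
Both are constant along $R_g$.
Consequently, over each of the compact sets $Z_g$ and $Z_{R_g}$, the module $\cF$ is a direct sum of line bundles $L_\mu$ in which each word occurs at most once.
On these sets, each $\rho_\mu$ with $\mu\neq\emptyset$ is either nowhere defined or factors through the projection to $X$.
\end{Rem}

For a finite set $\Sigma$ of non-empty words, put $\eu(\Sigma):=\prod_{\mu\in\Sigma}c_1(L_\mu)$.
This is the top Chern class of $\bigoplus_{\mu\in\Sigma}L_\mu$.
The following lemma is our version of the matching argument in \cite{Ror}.

\begin{Lem}\label{Lem:Euler}
For every finite set $S$ of non-empty words there is a finite set $\Phi\subset\cW$ with the following property.
If $k\geq1$ and $\Sigma_1,\dots,\Sigma_k$ are finite subsets of $\cW_k\setminus\Phi$, then $\eu(\Sigma_1)\cdots\eu(\Sigma_k)$ is nonzero on $X[S]$.
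\end{Lem}
\begin{proof}
Call a non-empty word $\nu$ \emph{free} if no proper prefix $\nu_1\cdots\nu_l$ lies in $S_{\nu_{l+1}}$.
One-letter words are free.
The class $r_j^\ast h_\nu$ is $0$ for $\nu\in S_j$ and is $h_{\nu j}$ otherwise.
So $c_1(L_\mu)$ is the sum of the $h_\nu$ over the free suffixes $\nu$ of $\mu$.
Let $N(\mu)$ be the longest of them.

If $\mu$ is not free, write $\mu=\lambda\mu'$ with $\lambda\in S_{\mu'_1}$.
Each $S_j$ is closed under taking non-empty suffixes, so no suffix of $\mu$ longer than $\mu'$ is free.
Thus $N(\mu)=N(\mu')$.
The length of $\lambda$ and all its letters, including $\mu_1$, are less than $\mu'_1$.
Repeat this step until $\nu=N(\mu)$ is reached.
The first letter increases at each step.
Hence $\nu_1\geq\mu_1$, and $\mu$ is obtained from $\nu$ by prefixing a word of length at most $\nu_1^2$ with letters at most $\nu_1$.
In particular $|N^{-1}(\nu)|\leq n_{\nu_1}$.

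Put $\Phi:=N^{-1}(S)$.
The product in the statement is a polynomial in the $h_\nu$ with non-negative coefficients, and it contains the monomial $\prod_{l=1}^k\prod_{\mu\in\Sigma_l}h_{N(\mu)}$.
If $h_\nu$ occurs in this monomial, then $\nu\notin S$ and $\nu_1\geq k$, and its exponent is at most $kn_{\nu_1}\leq d(\nu)$.
So the monomial belongs to the standard basis of $H^\ast(X[S])$.
\end{proof}

\section{Theorems \ref{Thm:1} and \ref{Thm:2}}
We keep the notations of Section \ref{section:ing}.

\begin{proof}[Proof of Theorem \ref{Thm:2}]
The algebra $A$ is stable, separable and nuclear, and it is KK-equivalent to $C_0(Z)$.
The first claim completes the proof of (i).

\begin{Cl}\label{Cl:simple}
The algebra $A$ is simple and has a finite and an infinite nonzero projection.
\end{Cl}
Let $\cJ$ be a nonzero ideal of $\cT$ and take $0\neq a\in\cJ_+$.
There are a word $\mu$ and $\xi\in E_\mu$ with $\langle\xi,a\xi\rangle\neq0$.
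Replacing $a$ by a multiple of $T_\xi^\ast aT_\xi$, we may assume that $\hat a>1$ on a non-empty open set $O$.
Fix $g\in Y_0$ and write $V_j=V_{j,g}$.
For $b\in\cT_J$ and $j>J$ we have $V_j^\ast bV_j=V_j^\ast\hat bV_j$.
Hence $\|V_j^\ast(a-\hat a)V_j\|\to0$.
By (\ref{eq:dense}), there is $j$ with $V_j^\ast aV_j\geq\frac12V_j^\ast V_j$.
The entries of $V_j^\ast V_j$ then lie in $\cJ$, and the diagonal ones add up to $p_g$.
Thus $C_0(Z_{Y_0})\subset\cJ$.
It follows that $T_\xi\in\cJ$ for $\xi\in E_1\oplus E_2$, so $C_0(U_1)$ and $C_0(U_2)$ also lie in $\cJ$.
Therefore $\cJ=\cT$.

Suppose that $q_3$ is infinite.
By simplicity and \cite{Cun}, there is $v\in\cT$ with $v^\ast v=p_e$ and $vv^\ast\leq q_3$.
Then $\zeta\mapsto\pi_\zeta(v)\Omega$ is a unit section of $\bigoplus_{\mu_1=3}L_\mu$ over $Z_e=X$.
Some finite truncation of this section vanishes nowhere.
This contradicts Lemma \ref{Lem:Euler} for $S=\emptyset$, where the proof gives $\Phi=\emptyset$.
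So $q_3$ is finite.

By (\ref{eq:dense}), infinitely many of the mutually orthogonal projections $q_j$ lie under $p_e$.
For such $j$ the entries of $V_{j,e}$ belong to $p_e\cT p_e$, and every tracial state on this corner takes the value $1$ at $q_j$.
Hence the corner has no tracial state.
Being unital and nuclear, it is not stably finite \cite{BH}, \cite{Haa}.
This proves Claim \ref{Cl:simple}.

\medskip
We next construct the characters.
For $N\subset\IN\times X$, put $N_m:=\{x:(m,x)\in N\}$.
Call $N$ \emph{negligible} if for every $k\geq3$ there is a finite set $S$ of non-empty words with the following property:
\begin{quote}
For each finite $\Phi\subset\cW$ and all sufficiently large $m$, there is a finite set $\Sigma\subset\cW_k\setminus\Phi$ such that $\eu(\Sigma)$ vanishes on a closed set containing $N_m\cap X[S]$.
\end{quote}
Every class vanishes on the empty set, so the sets $\{0,\dots,m\}\times X$ are negligible.

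Finitely many negligible sets cannot cover $\IN\times X$.
Suppose that $k$ of them do, where we may assume $k\geq3$.
Let $S$ be the union of the corresponding finite sets, and take $\Phi$ from Lemma \ref{Lem:Euler}.
For large $m$ we obtain $k$ closed sets covering $X[S]$, and finite sets $\Sigma_1,\dots,\Sigma_k\subset\cW_k\setminus\Phi$ such that $\eu(\Sigma_l)$ vanishes on the $l$th closed set.
A \v Cech class vanishing on a closed set vanishes on a neighbourhood of it.
So the cup product $\eu(\Sigma_1)\cdots\eu(\Sigma_k)$ vanishes on $X[S]$, contrary to the lemma.

Fix an ultrafilter $\cU$ on the set $\IN\times X$ containing no negligible set.
For $g\in\Gamma$ and $c\in\cC(A)$, define
\[\varphi_g(c):=\lim_{(m,x)\to\cU}\widehat{c_m}(\zeta_{g,x}).\]
This is a state on $\cC(A)$.
It vanishes on null sequences and takes the value $1$ on sequences converging strictly to $1$.

\begin{Cl}\label{Cl:char}
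The states $\varphi_g$, $g\in\Gamma$, are pairwise distinct characters.
\end{Cl}
Fix $g$, let $O$ be the part of $Z$ over $\{g\}\times(0,\infty]$, and take $f\in C_c(O)$ with $f(\zeta_{g,x})=1$ for all $x$.
Given $c\in\cC(A)$ and $\ve>0$, let $N$ be the set of $(m,x)$ for which $\pi_{\zeta_{g,x}}(c_m)\Omega$ has distance at least $\ve$ from $\IC\Omega$.
We check that $N$ is negligible, with $S=\emptyset$.
Given $k$ and $\Phi$, choose $J\geq k$ larger than all letters occurring in $\Phi$.
The element $fP_J$ fixes $\Omega$ and asymptotically commutes with $c_m$.
Hence
\[\sup_{x\in X}\|\pi_{\zeta_{g,x}}(c_m-fP_Jc_m)\Omega\|\to0.\]
Now $x\mapsto\pi_{\zeta_{g,x}}(fP_Jc_m)\Omega$ is a section of $\IC\Omega\oplus\bigoplus_{\mu_1>J}L_\mu$.
For large $m$ its second component vanishes nowhere on the compact set $N_m$, and the same holds for a finite truncation.
Thus $\eu(\Sigma)$ vanishes on $N_m$ for a finite set $\Sigma\subset\cW_k\setminus\Phi$.

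It follows that $N\notin\cU$ for every $\ve>0$.
Therefore $\varphi_g(c^\ast c)=|\varphi_g(c)|^2$ for all $c$, and $\varphi_g$ is a character.

Let $\cJ_J$ be the ideal of $\cT_J$ generated by $C_0(O)P_J$.
It is the closed span of elements $T_\xi f'P_JT_\eta^\ast$ with $f'\in C_0(O)$.
So $\hat a$ vanishes outside $O$ for every $a\in\cJ_J\otimes\IK$.
Take an approximate unit of $\cJ_J\otimes\IK$ which is quasi-central in $\cT_J\otimes\IK$.
The union of the algebras $\cT_J\otimes\IK$ is dense in $A$.
A diagonal choice thus gives a central sequence $c$ with $c_J\in\cJ_J\otimes\IK$ and $\|c_JfP_J-fP_J\|\to0$.
Then $\varphi_g(c)=1$, while $\varphi_h(c)=0$ for $h\neq g$.
This proves Claim \ref{Cl:char}.

\medskip
We turn to K-theory.
For a marker $i$ and a non-empty compact set $D\subset C_i$, the space $Z$ contains $D\times\widehat\Lambda_i$, and
\[\K^1(D\times\widehat\Lambda_i)=\K^1(D)\oplus(\K^0(D)\otimes\Lambda_i).\]
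Restriction, projection to the second summand, and the inclusion $\Lambda_i\subset\IQ$ define a homomorphism
\[\partial_i^D\colon\K^1(Z)\to\K^0(D)\otimes\IQ.\]
These maps are compatible with shrinking $D$, and $\partial_i^D(\tau_i)=1$.
We write $\partial_i$ when $D=C_i$.

\begin{Cl}\label{Cl:div}
Assume that $\K^0(D)$ is free abelian modulo torsion.
\begin{enumerate}[\upshape(a)]
\item If $D\subset C_i$ and $j\notin\Gamma i$, then $\partial_i^D$ vanishes on $\ell_j$-divisible elements.
\item If $\{i,j\}$ is a link and $D\subset C_i\cap C_j$, then $\partial_i^D-\partial_j^D$ vanishes on $\ell_{ij}$-divisible elements.
\end{enumerate}
\end{Cl}
In case (a), put $\ell=\ell_j$.
No generator of $\Lambda$ has $\ell$ in the denominator of its $i$th coordinate, so $\Lambda_i$ lies in the localization $\IZ_{(\ell)}$.

In case (b), put $\ell=\ell_{ij}$ and $F=\{i,j\}$.
Restrict a class to $D\times\widehat\Lambda_F$ and take its K\"unneth component in $\K^0(D)\otimes\K^1(\widehat\Lambda_F)=\K^0(D)\otimes\Lambda_F$.
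By naturality, $\partial_i^D$ and $\partial_j^D$ are the two coordinates of this component.
Every generator $\lambda$ of $\Lambda$ satisfies $\lambda_i-\lambda_j\in\IZ_{(\ell)}$, because the other links in the orbit of $F$ are disjoint from $F$.

In both cases the map in question takes values in $(\K^0(D)/\text{torsion})\otimes\IZ_{(\ell)}$.
This group has no nonzero $\ell$-divisible element, which proves Claim \ref{Cl:div}.

\begin{Cl}\label{Cl:K}
Let $\sigma$ be an automorphism of the abelian group $\K^1(Z)$.
There are $t\in\Gamma$, a finite set $S$ of non-empty words, and $r\in\IQ\setminus\{0\}$ such that
\[\partial_{\langle tg,n\rangle}\bigl(\sigma(\tau_{\langle g,n\rangle})\bigr)=r\cdot1\qquad\text{whenever }g\in\Gamma\text{ and }D_n\subset X[S].\]
If $\sigma(\tau_i)=\tau_i$ for some edge $i$, one can take $t=e$.
\end{Cl}
We first find rational generators of $\K^1(Z)$.
Consider the space
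\[Z':=\{(b,(z_i))\in(Y\times X)\times\IT^I:z_i=1\text{ if }b\notin C_i\}\]
and the map $Z\to Z'$ given by the unitaries $u_i$.
Both spaces are proper over $Y\times X$.
On the fibre over $b$, the map is $\widehat\Lambda_F\to\IT^F$ with $F=F(b)$.
It induces an isomorphism in rational cohomology, since $\IZ^F\subset\Lambda_F\subset\IQ^F$.
By the Leray spectral sequence with compact supports and the Chern character, $\K^1(Z')\otimes\IQ\to\K^1(Z)\otimes\IQ$ is an isomorphism.

Setting one coordinate $z_i$ equal to $1$ is a proper retraction of $Z'$, and these retractions commute.
Together with the continuity of K-theory, they give
\begin{equation}\label{eq:split}
\K^1(Z')=\bigoplus_{F\subset I\text{ finite}}\K^1\bigl(C_F\times(\IT\setminus\{1\})^F\bigr),
\end{equation}
where $C_F=\bigcap_{i\in F}C_i$ and $C_\emptyset=Y\times X$.
For $j\in F$, the power map $z_j\mapsto z_j^d$ acts on the $F$th summand as multiplication by $d$.
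The map $Z\to Z'$ factors through it whenever $d$ is a power of $\ell_j$.
So the image of the $F$th summand in $\K^1(Z)$ consists of $\ell_j$-divisible elements, for each $j\in F$.
For an edge $j$, the image of the summand $F=\{j\}$ is $\K^0(X)\cdot\tau_j$.

The summand $F=\emptyset$ is a direct sum of copies of $\K^1(Y)=H^1_c(Y_1;\IZ)$.
A compactly supported class on a connected locally finite graph is determined by its integer values on closed paths and on proper two-sided infinite paths.
So this summand has no nonzero $\ell$-divisible element for any prime $\ell$.

Now fix an edge $i_0$ and a point $b\in C_{i_0}$, and put $\kappa:=\sigma^{-1}(\tau_{i_0})$.
The homomorphism $\partial_{i_0}^{\{b\}}\circ\sigma\colon\K^1(Z)\to\IQ$ takes the value $1$ at $\kappa$.
A nonzero multiple of $\kappa$ comes from (\ref{eq:split}).
Its component for $F=\emptyset$ is its restriction to $Y\times X\times\{1\}$.
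This component is $\ell_{i_0}$-divisible, hence zero.
By Claim \ref{Cl:div}(a), the homomorphism kills the summands with $F\not\subset\Gamma i_0$.
If $F\subset\Gamma i_0$ has two or more elements, then $C_F$ is empty.
Consequently there are $t\in\Gamma$ and a line bundle $M$ on $X$ with
\begin{equation}\label{eq:rank}
r:=\partial_{i_0}^{\{b\}}\bigl(\sigma(M\cdot\tau_{t^{-1}i_0})\bigr)\neq0.
\end{equation}
If $\sigma$ fixes $\tau_{i_0}$, we can take $t=e$ and $M$ trivial.

For every marker $i$, put
\[\lambda_i:=\partial_{ti}\bigl(\sigma(M\cdot\tau_i)\bigr)\in\K^0(C_{ti})\otimes\IQ.\]
Let $\{i,j\}$ be a link.
If both markers are edges, let $D=\{y\}\times X$ for a common vertex $y$ of $ti$ and $tj$.
If $i$ is local, let $D=C_{ti}$.
By (\ref{eq:div}) and Claim \ref{Cl:div},
\begin{gather*}
\partial_{ti}^D\bigl(\sigma(M\cdot\tau_j)\bigr)=0,\qquad\partial_{tj}^D\bigl(\sigma(M\cdot\tau_i)\bigr)=0,\\
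(\partial_{ti}^D-\partial_{tj}^D)\bigl(\sigma(M\cdot\tau_i+M\cdot\tau_j)\bigr)=0.
\end{gather*}
Hence $\lambda_i|_D=\lambda_j|_D$.
For an edge $i$ we have $\K^0(C_{ti})=\K^0(X)$, and any two edges are joined by a chain of links.
So all edges give the same element $\lambda\in\K^0(X)\otimes\IQ$, and $\lambda_{\langle g,n\rangle}=\lambda|_{D_n}$ for all $g$ and $n$.
By (\ref{eq:rank}), the rank of $\lambda$ is $r$.

Choose $S$ so large that $M$ is trivial on $X[S]$ and $\lambda|_{X[S]}=r\cdot1$.
Let $i=\langle g,n\rangle$ with $D_n\subset X[S]$.
The class $\tau_i$ comes from the open set $\{u_i\neq1\}$, on which $M$ is trivial.
So $M\cdot\tau_i=\tau_i$, and Claim \ref{Cl:K} follows.

\medskip
The next two claims relate these classes to the vacuum states.

\begin{Cl}\label{Cl:lower}
Let $a\in A_+$, $\ve>0$ and $i\in I$.
If $\hat a>\ve$ at every point of $Z$ over $C_i$, then $\tau_i\in\K_1(A;(a-\ve)_+)$.
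\end{Cl}
By compactness, $\hat a>\ve+\eta$ over $C_i$ for some $\eta>0$.
By (\ref{eq:excise}), (C1) and (C2), for large $J$ we have
\[(\hat a-\ve-\eta)_+P_J\precsim(P_JaP_J-\ve)_+\sim(a^{1/2}P_Ja^{1/2}-\ve)_+\precsim(a-\ve)_+.\]
The hereditary subalgebra generated by the first element contains $(u_i-1)P_J$.
Moreover
\[u_i=\bigl(1+(u_i-1)P_J\bigr)\prod_{j=3}^J\bigl(1+(u_i-1)Q_j\bigr).\]
For $j\geq3$, the function $u_i\circ\rho_j$ is constant on each $Z_g$ and equals $1$ on all but finitely many of them.
So the unitaries $1+(u_i-1)Q_j$ have finite spectrum, and $\tau_i=[1+(u_i-1)P_J]$.
Claim \ref{Cl:lower} now follows from Lemma \ref{Lem:carry}.

\begin{Cl}\label{Cl:upper}
Let $i=\langle g,n\rangle$, $W=C_i\times\widehat\Lambda_i$ and $k\geq3$.
Let $\Phi\subset\cW$ be a finite set which contains $\emptyset$ and is closed under taking suffixes.
Let $w\in1+q_kAq_k$ be a unitary such that $\partial_i[w]$ is a nonzero rational multiple of $1$ and
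\[\|(\pi_\zeta(w)-1)\Pi_\Phi\|\leq1/4\qquad\text{for all }\zeta\in W.\]
Then $\eu(\Sigma)$ vanishes on $D_n$ for some finite set $\Sigma\subset\cW_k\setminus\Phi$.
\end{Cl}
Let $\cF_W$ be the restriction of $\cF$ to $W$, and let $\pi$ be the representation of $\cT$ on it.
Each word outside $\Phi$ has a shortest suffix outside $\Phi$.
With $\mu$ ranging over these suffixes, we have
\[(1-\Pi_\Phi)\cF=\bigoplus_\mu\cF\otimes E_\mu.\]
Define a second representation $\pi'$ of $\cT$ on $\cF_W$ by letting $a$ act as $a\otimes1$ on each of these summands and as $0$ on $\Pi_\Phi\cF_W$.
If $a\in C_0(Z)$ or $a=T_\xi$ with $\xi\in E$, then $\pi(a)-\pi'(a)=\pi(a)\Pi_\Phi$.
This operator is compact by Remark \ref{Rem:Fock}.
Hence $\pi-\pi'$ is compact-valued on all of $\cT$.
Extend both representations unitally to the unitization and to matrices.
We obtain a homomorphism
\[\K_1(\cT)\to\K_1(\IK(\cF_W))=\K^1(W),\qquad[u]\mapsto[\pi(u)\pi'(u)^\ast].\]
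It sends $\kappa\in\K^1(Z)$ to $\sum_\mu(\rho_\mu|_W)^\ast(\kappa)\cdot[L_\mu]$, where $\mu$ ranges over the words of $\Phi$ occurring in $\cF_W$.
The terms with $\mu\neq\emptyset$ vanish by Remark \ref{Rem:Fock}, because $\K^1(X)=0$.
So this homomorphism is restriction to $W$.
In particular $U:=\pi(w)\pi'(w)^\ast$ represents $[w]|_W$.

Since $w-1\in q_k\cT q_k$, both $\pi(w)-1$ and $\pi'(w)-1$ are supported on the words beginning with $k$.
So is $U-1$.
Since $\pi'(w)$ is the identity on $\Pi_\Phi\cF_W$ and $\pi(w)$ is unitary,
\[\|(U-1)\Pi_\Phi\|=\|\Pi_\Phi(U-1)\|=\|(\pi(w)-1)\Pi_\Phi\|\leq1/4.\]
As $U-1$ is compact, there is therefore a finite set $\Sigma$ of words occurring in $\cF_W$, all beginning with $k$ and lying outside $\Phi$, such that
\[\|(U-1)-\Pi_\Sigma(U-1)\Pi_\Sigma\|<1.\]
Thus $U$ is homotopic to $1+\Pi_\Sigma(U-1)\Pi_\Sigma$ through invertible elements of $1+\IK(\cF_W)$.
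In other words, $[w]|_W$ is represented by an automorphism of $\bigoplus_{\mu\in\Sigma}L_\mu$ over $W=D_n\times\widehat\Lambda_i$.
By the assumption on $\partial_i[w]$, Lemma \ref{Lem:Chern} applies and proves Claim \ref{Cl:upper}.

\medskip
We can now follow the characters under an arbitrary automorphism.

\begin{Cl}\label{Cl:main}
Let $\alpha\in\Aut(A)$, and let $t$ be given by Claim \ref{Cl:K} for $\sigma=\K_1(\alpha)$.
Then $\varphi_{tg}\circ\alpha=\varphi_g$ for all $g\in\Gamma$.
\end{Cl}
Suppose that these two characters differ for some $g$.
Then there is a sequence $c\in\cC(A)$ of positive contractions with $\varphi_g(c)=1$ and $\varphi_{tg}(\alpha(c))=0$.
So $\cU$ contains the set
\[N:=\bigl\{(m,x):\widehat{c_m}(\zeta_{g,x})\geq3/4,\ \ \|\pi_{\zeta_{tg,x}}(\alpha(c_m))\Omega\|\leq1/32\bigr\}.\]
We obtain a contradiction by showing that $N$ is negligible.

Fix $k\geq3$.
The representation $\pi_{\zeta_{g,o}}$ is faithful and irreducible.
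By Kadison's transitivity theorem, a contraction of $A$ takes $\Omega$ to a unit vector in the range of $\alpha^{-1}(q_k)$.
Hence there is a contraction $v\in\alpha^{-1}(q_k)A$ with $\pi_{\zeta_{g,o}}(v^\ast v)\Omega=\Omega$.
Enlarge the set $S$ of Claim \ref{Cl:K} so that
\begin{equation}\label{eq:v}
\|\pi_{\zeta_{g,x}}(v^\ast v)\Omega-\Omega\|\leq1/8\qquad(x\in X[S]).
\end{equation}
We show that this $S$ has the property in the definition of negligibility.
Let $\Phi\subset\cW$ be finite.
After enlarging it, we may assume that it contains $\emptyset$ and is closed under taking suffixes.
Put
\[a_m:=c_m^{1/2}v^\ast vc_m^{1/2},\qquad b_m:=\alpha(vc_mv^\ast)\in q_kAq_k.\]
By (C2),
\begin{equation}\label{eq:ab}
\alpha((a_m-\tfrac12)_+)\sim(b_m-\tfrac12)_+.
\end{equation}
By centrality,
\begin{equation}\label{eq:central}
\|a_m-c_mv^\ast v\|\to0,\qquad\|b_m-\alpha(vv^\ast)\alpha(c_m)\|\to0.
\end{equation}

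We also have, uniformly in $\zeta\in Z_{R_{tg}}$ as $m\to\infty$,
\begin{equation}\label{eq:uniform}
\|\pi_\zeta(\alpha(c_m))\Pi_\Phi\|\leq\|\pi_\zeta(\alpha(c_m))\Omega\|+o(1).
\end{equation}
To see this, let $\eta>0$.
The unit sphere bundle of $\Pi_\Phi\cF$ over $Z_{R_{tg}}$ is compact.
By transitivity, there is thus a finite set of contractions $d\in A$ such that every unit vector $\xi\in\Pi_\Phi\cF_\zeta$ is within $\eta$ of one of the vectors $\pi_\zeta(d)\Omega$.
Then
\[\|\pi_\zeta(\alpha(c_m))\xi\|\leq\eta+\|[\alpha(c_m),d]\|+\|\pi_\zeta(\alpha(c_m))\Omega\|,\]
which gives (\ref{eq:uniform}).

By (\ref{eq:v}), (\ref{eq:central}) and (\ref{eq:uniform}), for all large $m$ and all $x\in N_m\cap X[S]$ we have
\begin{equation}\label{eq:two}
\widehat{a_m}(\zeta_{g,x})>1/2,\qquad\|\pi_{\zeta_{tg,x}}(b_m)\Pi_\Phi\|<1/16.
\end{equation}
Fix such an $m$.
We may assume that the compact set $N_m\cap X[S]$ is non-empty.
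The left sides in (\ref{eq:two}) are values of continuous functions on the compact spaces $Z_{R_g}$ and $Z_{R_{tg}}$.
For each $h\in\Gamma$, the only point of $Z$ over $((h,\infty),x)$ is $\zeta_{h,x}$.
Hence there are $n_0\in\IN$ and an open set $O\supset N_m\cap X[S]$ such that the first inequality holds at all points over $(\{g\}\times[n_0,\infty])\times O$, and the second at all points over $(\{tg\}\times[n_0,\infty])\times O$.
By (\ref{eq:Dn}), choose $n\geq n_0$ with
\[N_m\cap X[S]\subset D_n\subset O\cap X[S].\]

Claim \ref{Cl:lower} gives $\tau_{\langle g,n\rangle}\in\K_1(A;(a_m-\frac12)_+)$.
By (\ref{eq:ab}) and Lemma \ref{Lem:carry}, the class $\sigma(\tau_{\langle g,n\rangle})$ is represented by a unitary $w$ such that $w-1$ lies in the hereditary subalgebra generated by $(b_m-\frac12)_+$.
In particular $w\in1+q_kAq_k$, and in $A^{\ast\ast}$ we have
\[(w-1)^\ast(w-1)\leq4\cdot1_{(1/2,\infty)}(b_m)\leq16b_m^2.\]
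At every point $\zeta$ over $C_{\langle tg,n\rangle}$ this yields
\[\|(\pi_\zeta(w)-1)\Pi_\Phi\|\leq4\|\pi_\zeta(b_m)\Pi_\Phi\|\leq1/4.\]
By Claim \ref{Cl:K}, $\partial_{\langle tg,n\rangle}[w]=r\cdot1$ with $r\neq0$.
Claim \ref{Cl:upper} now gives a finite set $\Sigma\subset\cW_k\setminus\Phi$ such that $\eu(\Sigma)$ vanishes on $D_n\supset N_m\cap X[S]$.
Thus $N$ is negligible, and Claim \ref{Cl:main} is proved.

\medskip
By Claims \ref{Cl:char} and \ref{Cl:main}, each $\alpha\in\Aut(A)$ determines a unique $\theta(\alpha)\in\Gamma$ with $\varphi_{\theta(\alpha)g}\circ\alpha=\varphi_g$ for all $g$.
Uniqueness makes $\theta$ a homomorphism.
By the last sentence of Claim \ref{Cl:K}, its kernel contains the stabilizer of a class in $\K_1(A)$.
So the kernel is open and contains the inner automorphisms.
Since $\widehat{\gamma_s(a)}(s\zeta)=\hat a(\zeta)$, we have $\theta(\gamma_s)=s$.
This proves (ii).

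Let $\alpha\colon G\acts A$ be amenable, and let $G_0$ be the kernel of $\theta\circ\alpha$.
The restriction of $\alpha$ to the open subgroup $G_0$ is amenable and fixes $\varphi_e$.
Take $\Psi\colon L^\infty(G_0)\to\cC(A)$ as in (\ref{eq:Psi}).
Then $\varphi_e\circ\Psi$ is a left invariant mean on $G_0$.
This proves (iii).

Conversely, if $\psi\colon G\to\Gamma$ is a continuous homomorphism with amenable kernel, then $\gamma\circ\psi$ is an amenable action by the permanence properties recalled after (\ref{eq:Psi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Let $A$ be the algebra of Theorem \ref{Thm:2} for the trivial group.
Since $A$ is stable, it has a projection $p$ which is the sum of an infinite projection and a nonzero finite projection.
Put $B:=pAp$.
Then $B\otimes\IK\cong A$ by Brown's theorem \cite{Bro}, so only (ii) needs proof.
An amenable action $\alpha$ of $G$ on an algebra stably isomorphic to $B$ gives the amenable action $\alpha\otimes\mathrm{id}_\IK$ on $A$.
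By Theorem \ref{Thm:2}(iii), $G$ is amenable.
\end{proof}

\begin{Rem}
Let $(e_m)$ be an approximate unit of projections in $\IK$.
Then $c\mapsto\varphi_e((c_m\otimes e_m)_m)$ is a character on $\cC(B)$ which kills null sequences and is invariant under $\Aut(B)$.
It vanishes on every positive central sequence that is asymptotically orthogonal to its image under some automorphism.
Hence no automorphism of $B$ has finite Rokhlin dimension.
On unital separable Jiang--Su stable \Cs-algebras, finite Rokhlin dimension is generic \cite{HWZ}.
\end{Rem}

\section{Theorem \ref{Thm:3}}
This section does not use the construction above.
The first step is to make the witnesses of amenability commute with each other; see \cite{Gar} for a related reduction to central weights.

\begin{proof}[Proof of Theorem \ref{Thm:3}]
After restricting to the kernel, we may assume that $\alpha\colon\Gamma\acts A$ is amenable and that $\alpha_s(a)\sim a$ for all $s\in\Gamma$ and $a\in A_+$.
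We suppose that $\Gamma$ is non-amenable and show that $A$ is purely infinite.

Put $A_\infty:=\ell^\infty(\IN,A)/c_0(\IN,A)$.
Let $F(A)$ be the quotient of $\cC(A)$ by the strictly null sequences.
It is unital, and multiplication gives a $\ast$-homomorphism $F(A)\otimes_{\max}A\to A_\infty$.

Since $\Gamma$ has no invariant mean, the Hahn--Banach theorem gives real functions $f_1,\dots,f_n\in\ell^\infty(\Gamma)$ and $s_1,\dots,s_n\in\Gamma$ with
\[\sum_{j=1}^n(f_j-s_j\cdot f_j)\geq n+1.\]
By adding constants we make the $f_j$ positive.
Take $\Psi$ as in (\ref{eq:Psi}).
After passing to a subsequence, we may assume that $\|[\Psi(f)_m,\Psi(f')_l]\|\leq1/m$ whenever $l<m$ and $f,f'$ are among the functions $f_j$ and $s_j\cdot f_j$.
Replace $\Psi(\cdot)_m$ by $\frac1m\sum_{l=m}^{2m-1}\Psi(\cdot)_l$.
This preserves (\ref{eq:Psi}), and for the same $f,f'$ it gives
\[\|[\Psi(f)_m,\Psi(f')_m]\|\leq(2\|f\|\|f'\|+1)/m.\]
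Let $x_j\in F(A)$ be the image of $\Psi(f_j)$, and put $y_j:=\alpha_{s_j}(x_j)$.
These $2n$ positive elements commute, and $\sum_jx_j\geq\sum_jy_j+n+1$.

Choose an integer $R\geq\max_j\|f_j\|$, and consider the diagonal matrices
\[x:=\bigoplus_{j=1}^n\bigoplus_{l=0}^{R}(x_j-l)_+,\qquad y:=\bigoplus_{j=1}^n\bigoplus_{l=0}^{R}(y_j-l)_+\]
over the unital commutative \Cs-algebra generated by the $x_j$ and $y_j$.
At each point of its spectrum,
\[\operatorname{rank}x=\sum_j\lceil x_j\rceil\geq\sum_j\lceil y_j\rceil+1=\operatorname{rank}(y\oplus1).\]
For positive functions one has $f\oplus f'\sim\max(f,f')\oplus\min(f,f')$.
(Over $\{f+f'>0\}$, use the rotation with first column proportional to $(f^{1/2},f'^{1/2})$.)
So a positive diagonal matrix is Cuntz equivalent to one with decreasing entries, and such matrices are compared by their rank functions.
Therefore $y\oplus1\precsim x$.

Let $a\in A_+$.
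For $z\in F(A)_+$ and $s\in\Gamma$, we claim that $za\sim\alpha_s(z)a$ in $A_\infty$.
Represent $za$ by a bounded positive sequence $(b_m)$, and let $\ve>0$.
By assumption, $(b_m-\ve)_+\sim(\alpha_s(b_m)-\ve)_+$.
By (C3), there are $d_m\in A$ with
\[d_m^\ast d_m=(b_m-2\ve)_+,\qquad d_md_m^\ast\leq\ve^{-1}\|b_m\|\,\alpha_s(b_m).\]
Hence $za\precsim\alpha_s(z)\alpha_s(a)\sim\alpha_s(z)a$.
The reverse relation follows by using $s^{-1}$.

Applying this to each entry of $x$, we obtain
\[xa\oplus a\sim ya\oplus a\precsim xa\precsim a\otimes1_M,\qquad M:=n(R+1).\]
By iteration, $a\otimes1_{2M}\precsim xa\precsim a\otimes1_M$ over $A_\infty$, and so $a\otimes1_{2M}\precsim a\otimes1_M$ over $A$.
The number $M$ does not depend on $a$, so $A$ is weakly purely infinite.
A simple weakly purely infinite \Cs-algebra is purely infinite (\cite{KR1}, Corollary 4.16).
This proves the first statement.

Approximately inner automorphisms act trivially on the Cuntz semigroup, which gives one direction of the second statement.
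For the other, a Kirchberg algebra absorbs $\cO_\infty$ tensorially, and all automorphisms of $\cO_\infty$ are approximately inner (\cite{Rorbook}, Section 7.2).
It remains to tensor the trivial action with an amenable action $\IF_2\acts\cO_\infty$ from Section 6 of \cite{OS}.
\end{proof}

\end{document}
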